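\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ab}{\mathsf{A}}

\begin{document}
\title[Einstein Scales and Meromorphic Superintegrability]{Einstein Scales and Meromorphic Superintegrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodwin, Gover and Kress classified the second-order maximally superintegrable Hamiltonians whose potential is a function of the ratio of two Einstein scales, on a conformally flat manifold and for a non-degenerate pair of scales. We determine the possible potentials on any analytic conformal manifold, for any pair of scales, and for constants of motion that are merely meromorphic in the momenta. For non-degenerate pairs only the Kepler and oscillator potentials occur. Degenerate pairs give further families, including one on hyperbolic space whose last constant of motion is built from elliptic functions and cannot be chosen rational or entire. On conformally flat manifolds all our conditions are necessary and sufficient.
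\end{abstract}
\maketitle

\section{Introduction}

The Kepler problem and the isotropic oscillator have more conserved quantities than their rotational symmetry explains. Both are \emph{maximally superintegrable}: with $n$ degrees of freedom they have $2n-1$ functionally independent constants of motion. Bertrand \cite{Ber} singled them out among central potentials by the closure of their bounded orbits. His theorem has been extended to curved spaces \cite{Per,BEHR,ZKF}. A different line of work classifies systems whose constants are quadratic in the momenta, see for example \cite{Eva,KKPM}.

Goodwin, Gover and Kress \cite{GGK} placed the second-order Bertrand problem in conformal geometry. Let $(M,\boldsymbol c)$ be a connected conformal manifold of any signature and of dimension $n\ge3$. Let $\sigma,\tau$ be linearly independent almost Einstein scales, with parallel tractors $I,J$, and consider
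\begin{equation}\label{Eqn:H}
\Ham(q,p)=g_q^{-1}(p,p)+V(s),\qquad g=\sigma^{-2}\boldsymbol g,\qquad s=\tau/\sigma .
\end{equation}
Their main theorem \cite[Theorem 1.2]{GGK} states that $\Ham$ is maximally superintegrable exactly for potentials of Kepler or oscillator type. It has three hypotheses: $\boldsymbol c$ is flat (with $M$ simply connected), the span of $I$ and $J$ is non-degenerate, and the constants of motion have degree at most two. In this paper we find the possible potentials without any of these hypotheses.

Some condition on the constants is needed, since $2n-1$ of them exist near any point of phase space where $d\Ham\ne0$. We ask that they be meromorphic for all complex momenta, over an arbitrarily small neighbourhood in $M$. We also treat the subclasses of entire, rational and quadratic constants (Section \ref{Sec:CM}). Nothing is assumed about bounded orbits.

To state the results, put $\iota=I_AI^A$, $\kappa=I_AJ^A$, $\jmath=J_AJ^A$ and
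\[
Q(s)=\iota s^2-2\kappa s+\jmath,\qquad \Delta=\kappa^2-\iota\jmath .
\]
There are four types of pairs, of which the first is the non-degenerate one:
\[
\text{A: }\Delta\ne0;\qquad \text{B: }\Delta=0,\ \iota\ne0;\qquad
\text{C: }\iota=\kappa=0,\ \jmath\ne0;\qquad \text{D: }Q\equiv0 .
\]
Call $q\in M$ \emph{regular} if $\sigma$ and $d(V\circ s)$ are non-zero at $q$, and so is $Q(s)$ unless the type is D. For non-constant analytic $V$ these points are dense in the domain of the potential. Near a regular point we can invert $V$ and write $s=S(V)$.

Let $\cA_0$ be the space of germs at $x_0=V(s(q))$ of the form
\begin{equation}\label{Eqn:A}
f(x)=P(x)+\sum_{\text{finite}}c_{\omega,j}\,(\omega-x)^{-j-1/2},
\qquad \omega\in\C\setminus\{x_0\},\quad j\in\{0,1,2,\dots\},
\end{equation}
with $P$ a polynomial. Let $\cA$ be the space of germs which, for every $R>0$, have a representation \eqref{Eqn:A} with $P$ holomorphic in $|x-x_0|<R$.

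\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c|c|c}
Type & quadratic & rational & entire & meromorphic\\ \hline
A & \multicolumn{4}{c}{$V=a(\iota s-\kappa)|Q|^{-1/2}+b$\quad or\quad $V=a(\iota s-\kappa)^{-2}Q+b$}\\ \hline
B & $d=1$ & $d=1$ & $d\le2$ & $d\le4$\\ \hline
C & $V=as+b$\ \ or\ \ $V=a(s-c)^{-2}+b$ & $S\in\cA_0$ & $S\in\cA$ & $S\in\cA$\\ \hline
D & \multicolumn{4}{c}{no condition}
\end{tabular}
\medskip
\caption{Here $a,b,c$ are real constants. In row B the condition is that $1/Q(s)$ is a polynomial of degree $d$ in $V(s)$.}\label{Tab}
\end{table}

\begin{theorem}[Uniqueness, Section \ref{Sec:Uni}]\label{Thm:U}
Let $(M,\boldsymbol c)$ and $V$ be real analytic, with $\boldsymbol c$ not necessarily flat, and let $q$ be a regular point. If \eqref{Eqn:H} is maximally superintegrable near $q$ with quadratic, rational, entire or meromorphic constants of motion, then $V$ satisfies the corresponding condition of Table \ref{Tab} near $s(q)$. In the quadratic case smoothness suffices in place of analyticity.
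\end{theorem}

\begin{theorem}[Existence, Section \ref{Sec:Ex}]\label{Thm:E}
If $\boldsymbol c$ is flat, then near a regular point each condition of Table \ref{Tab} is also sufficient for maximal superintegrability in the corresponding class. In the rational case the constants can be chosen polynomial.
\end{theorem}

For flat $\boldsymbol c$ and quadratic constants, row A is the classification of \cite{GGK}. When $\boldsymbol c$ is curved, existence also depends on the level sets of $s$. We give a sufficient condition on these and curved examples that satisfy it, but we do not classify the admissible level sets.

Several entries of the table contain known systems. The quadratic ones are familiar from two dimensions \cite{KKPM}. In row C, Gravel and Winternitz \cite{GW} settled the case of cubic constants. Examples of higher order with $S\in\cA_0$ were found by Thompson \cite{Tho} and in \cite{GKNN,GT,MSW}. Transcendental constants appear in \cite{Hie,MSW}. The closest earlier obstructions to meromorphic superintegrability are those of Maciejewski, Przybylska and Yoshida \cite{MPY1,MPY2}. They apply differential Galois theory to homogeneous potentials and curved analogues of them, for constants defined along a whole complex trajectory. Here the potential is arbitrary and the constants are local in $M$.

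Our approach to uniqueness starts from the reflection of trajectories at their turning points. This gives a functional equation, which forces first the potential and then the constant of motion to continue globally. The periods of the angular motion become periods of a meromorphic function of one variable, so at most two of them are independent. A rescaling reduces the count of periods to explicit models. Abel inversion and the passage to power laws both occur in classical proofs of Bertrand's theorem, see \cite{Tik} and \cite[\S8]{Arn}.

Section \ref{Sec:Bcg} collects the background and Section \ref{Sec:Ein} separates the equations of motion. The two theorems are proved in Sections \ref{Sec:Ex} and \ref{Sec:Uni}, and Section \ref{Sec:Calc} has examples in coordinates. One of these is the family
\begin{equation}\label{Eqn:Hyp}
\Ham=q_1^2|p|^2+q_1^{\nu},\qquad \nu\ne0,
\end{equation}
on hyperbolic space. It is maximally superintegrable with rational constants exactly for $\nu=2$, with entire constants exactly for $\nu\in\{2,1\}$, and with meromorphic constants exactly for $\nu\in\{2,1,\frac23,\frac12\}$.

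\section{Background}\label{Sec:Bcg}

\subsection{Constants of Motion}\label{Sec:CM}
Choose analytic coordinates near $q$, and let $U\subset\C^n$ be a small complex neighbourhood of $q$, which we shrink as needed. A \emph{meromorphic} constant of motion is a meromorphic function $F$ on $T^*U=U\times\C^n$ with $\{\Ham,F\}=0$. It is \emph{entire} if it is holomorphic on $U\times\C^n$. It is \emph{rational} if it is a quotient of polynomials in the momenta with coefficients holomorphic on $U$. We allow complex values, since each class is closed under taking real and imaginary parts on the real phase space. A \emph{quadratic} constant is a polynomial of degree at most two in the momenta, with smooth coefficients on a real neighbourhood of $q$.

\subsection{Tractors}
We use the conventions of \cite{BEG,GGK}. Work in the scale $\sigma$ and use it to trivialise densities. Then $I=(1,0,\iota/2)$, the Schouten tensor is $-\frac\iota2g$, and $J=(s,ds,\kappa-\iota s/2)$. The equations $J_AJ^A=\jmath$ and $\nabla J=0$ give
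\begin{equation}\label{Eqn:s}
g^{-1}(ds,ds)=Q(s),\qquad \nabla^2s=\tfrac12Q'(s)\,g .
\end{equation}
If $\boldsymbol c$ is flat, then $g$ has constant curvature $-\iota$.

\subsection{Complex Analysis}
\begin{lemma}\label{Lem:Hartogs}
Let $\Omega'\subset\Omega$ be concentric polydiscs in $\C^k$ and let $B\subset\C^2$ be a ball. Every meromorphic function on $(\Omega'\times\C^2)\cup(\Omega\times B)$ extends meromorphically to $\Omega\times\C^2$. A holomorphic function extends holomorphically.
\end{lemma}
\begin{proof}
After a translation, the union is a complete Reinhardt domain with logarithmically convex hull $\Omega\times\C^2$. This hull is therefore its envelope of holomorphy. Meromorphic functions on a domain in complex Euclidean space extend to its envelope of holomorphy \cite{KS}.
\end{proof}

We will use the Wiman--Valiron theorem \cite{Hay} in the following form. If $f$ is a transcendental entire function, then there are $z_k\to\infty$ and $\nu_k\to+\infty$ with
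\begin{equation}\label{Eqn:WV}
f(z_ke^{\zeta/\nu_k})/f(z_k)\longrightarrow e^\zeta\quad\text{locally uniformly in }\zeta\in\C .
\end{equation}

The classes $\cA$ and $\cA_0$ come from an Abel transform. Take $x_0=0$, and for a holomorphic germ $f$ at $0$ put
\[
\Ab f(x,\rho)=\int_0^\rho f'(x+\rho^2-t^2)\,dt .
\]

\begin{lemma}\label{Lem:Abel}
\begin{enumerate}
\item If $\Ab f(0,\cdot)$ extends meromorphically to $\C$, then $f\in\cA$. If it is rational, then $f\in\cA_0$.
\item If $f\in\cA$, then there are $\epsilon>0$ and an entire function $m\not\equiv0$ such that $m(x+\rho^2)\Ab f(x,\rho)$ extends holomorphically to $\{|x|<\epsilon\}\times\C$. If $f\in\cA_0$, then $m$ can be chosen to be a polynomial, with the product polynomial in $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Ab(x^{k+1})(0,\rho)=b_k\rho^{2k+1}$, where $b_k=(k+1)\int_0^1(1-t^2)^kdt$ lies in $[1,k+1]$. So $f$ is holomorphic in $|x|<R$ exactly when $\Ab f(0,\cdot)$ is holomorphic in $|\rho|^2<R$, and polynomials correspond to polynomials. Also
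\begin{equation}\label{Eqn:Abel}
\Ab\big((\omega-x)^{-1/2}\big)=\frac{\rho}{2\sqrt{\omega-x}\,(\omega-x-\rho^2)} .
\end{equation}
Differentiating in $\omega$ shows that, at $x=0$, the transforms of the functions $(\omega-x)^{-j-1/2}$ span the same space as the functions $\rho(\omega-\rho^2)^{-j-1}$.

For (1), the function $\Ab f(0,\cdot)$ is odd and regular at $0$. Subtracting from $f$ a finite sum as in \eqref{Eqn:A} therefore removes all poles in $|\rho|^2<R$, or all poles in the rational case. The remainder is holomorphic in $|x|<R$, or is a polynomial.

For (2), let $f$ be holomorphic in $|x|<\epsilon$ and let $R>\epsilon$. Every $\omega$ that occurs in \eqref{Eqn:A} with a non-zero coefficient has $|\omega|\ge\epsilon$, since otherwise $f$ would be unbounded near such an $\omega$ of least modulus. The transform $\Ab P$ is holomorphic for $|x|+|\rho|^2<R$. Letting $R\to\infty$ and using \eqref{Eqn:Abel}, we see that $\Ab f$ is meromorphic on $\{|x|<\epsilon\}\times\C$, with poles on a locally finite family of curves $x+\rho^2=\omega$. Choose $m$ to vanish to sufficient order at these $\omega$. If $f\in\cA_0$, there are finitely many of them and $\Ab f$ is rational in $\rho$.
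\end{proof}

\section{Einstein Scales}\label{Sec:Ein}

Let $q$ be a regular point for a pair of type A, B or C. Replacing $(g,V)$ by $(-g,-V)$ changes the signs of $\Ham$ and $Q$ and preserves Table \ref{Tab}. So we assume $Q(s(q))>0$. The following normal form goes back to Brinkmann \cite{Bri}.

\begin{lemma}\label{Lem:Warp}
Near $q$ we have $g=Q^{-1}ds^2+Q\,h$, where $h$ is a metric on the level set $N$ of $s$ through $q$. If $\boldsymbol c$ is flat, then $h$ has constant curvature $\Delta$.
\end{lemma}
\begin{proof}
Identify the level sets by the flow of $Q^{-1}\nabla s$. By \eqref{Eqn:s}, $g=Q^{-1}ds^2+g_s$ with $\partial_sg_s=(Q'/Q)g_s$, so $g_s=Qh$. In the flat case the Gauss equation gives $g_s$ the curvature $-\iota+(Q')^2/4Q=\Delta/Q$.
\end{proof}

Put $u=1/Q$, and introduce the coordinate $\chi$ by $d\chi=Q^{-3/2}ds$. In type A we take $\chi=(\kappa-\iota s)/(\Delta\sqrt Q)$. In type B the derivative $u_\chi=-Q'/\sqrt Q$ is a non-zero constant $2\mu$. We may thus arrange that
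\begin{equation}\label{Eqn:u}
\text{A: }u=\Delta\chi^2-\iota/\Delta;\qquad \text{B: }u=2\mu\chi;\qquad \text{C: }u\text{ is constant}.
\end{equation}
In type C, $\chi$ is affine in $s$ and its origin is arbitrary. In every case $u_{\chi\chi}=2\Delta$. The potentials in the quadratic column of Table \ref{Tab} become $a\chi+b$ in types A, B and C, and $a\chi^{-2}+b$ in types A and C.

Let $\rho=\sqrt Q\,p_s$, let $L=h^{-1}$ as a function on $T^*N$, and let $Z=\frac12X_L$ be the geodesic spray of $h$. Then $\Ham=\rho^2+V+Lu$, and the Hamiltonian vector field is $X_\Ham=2uY$, where
\begin{equation}\label{Eqn:Y}
Y=\rho\,\partial_\chi-\tfrac12(V_\chi+Lu_\chi)\,\partial_\rho+Z .
\end{equation}
Constants of motion are the solutions of $YF=0$.

For analytic $V$ we also need the time from a turning point. Let $\chi_0,u_0$ be the values of $\chi,u$ at $q$. Add a constant to $V$ so that it vanishes at $q$, and put
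\[
W=V+L(u-u_0).
\]
For small $L$, the function $\chi\mapsto W$ has a local inverse $w\mapsto\mathsf X(w,L)$. Near $(\chi_0,0,0)$ define
\begin{equation}\label{Eqn:Theta}
\Theta(\chi,\rho,L)=-2\int_0^\rho\mathsf X_w(W+\rho^2-t^2,L)\,dt .
\end{equation}
This function is odd in $\rho$. Since $Y$ annihilates $L$ and $W+\rho^2$, and $Y\rho=-\frac12W_\chi$, we have $Y\Theta=1$.

\section{Existence}\label{Sec:Ex}

\begin{theorem}\label{Thm:Ex}
Let the pair be of type A, B or C, and suppose that near $q$
\begin{enumerate}
\item $L$ has $2n-3$ functionally independent quadratic constants of motion,
\item there is a non-constant function $y$ on $N$ with $Z^2y=-\Delta Ly$, and
\item in type B, there is a function $K$ on $T^*N$, linear in the momenta, with $ZK=L$,
\end{enumerate}
all of these being analytic. Then each condition of Table \ref{Tab} implies maximal superintegrability in the corresponding class, with polynomial constants in the rational case.
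\end{theorem}

Condition (2) is the one used to extend Hamiltonians in \cite{CDR}. In type B we use a linear function of the momenta as a clock, a device that also appears in \cite[Table 1]{MSW}.

\begin{proof}
The constants in (1), together with $\Ham$, are $2n-2$ independent functions annihilated by both $Y$ and $Z$. It is enough to find $F$ in the required class with $YF=0$ and $ZF\not\equiv0$.

\emph{Quadratic constants.} If $V=a\chi+b$, take
\begin{equation}\label{Eqn:Kep}
F=\rho\,Zy+\tfrac12(a+Lu_\chi)\,y .
\end{equation}
Then $YF=\rho(Z^2y+\Delta Ly)=0$, and $ZF=\frac12(a+Lu_\chi)Zy\not\equiv0$ on $\rho=0$.

If $V=a\chi^{-2}+b$ in type A or C, then $Y\rho=a\chi^{-3}-\Delta L\chi$. The function $G=\rho y-\chi Zy$ satisfies $YG=ay\chi^{-3}$ and $Y(y/\chi)=-G\chi^{-2}$. Hence $F=G^2+ay^2\chi^{-2}$ is conserved. The coefficient of $\rho^2$ in $ZF$ is $2yZy\not\equiv0$.

\emph{Type C.} Write $\chi=f(V)$, with $f$ in $\cA$ or $\cA_0$. Here $W=V$ and $\Theta=-2\Ab f(V,\rho)$. Also $Z^2y=0$, and $V+\rho^2$ is conserved. With $m$ as in Lemma \ref{Lem:Abel}(2), the function
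\begin{equation}\label{Eqn:FC}
F=m(V+\rho^2)\,(y-\Theta\,Zy)
\end{equation}
is an entire, respectively polynomial, constant of motion. It has $ZF=m(V+\rho^2)Zy\not\equiv0$.

\emph{Type B.} Let $u=P(V)$ with $\deg P\le4$, and put $\Lambda=\rho+\mu K$. Since $u_\chi=2\mu$, we have $Y\Lambda=-\frac12V_\chi$. So $\tilde Y=-2Y/V_\chi$ satisfies
\[
\tilde Y\Lambda=1,\qquad \tilde YV=-2\rho,\qquad \tilde Y\rho=1+LP'(V),\qquad \tilde YL=0 .
\]
Let $\mathsf x(t;x,\rho,L)$ be the solution of
\[
\ddot{\mathsf x}=-2-2LP'(\mathsf x),\qquad \mathsf x(0)=x,\qquad \dot{\mathsf x}(0)=-2\rho .
\]
If $\deg P\le2$ the equation is linear, so $\mathsf x$ is entire on $\C^4$. In general $\dot{\mathsf x}^2$ is a polynomial of degree at most four in $\mathsf x$, with coefficients polynomial in $(x,\rho,L)$. Weierstrass's formula \cite[\S20.6]{WW} expresses $\mathsf x$ rationally in terms of these coefficients, the initial data, $\wp(t;g_2,g_3)$ and $\wp'(t;g_2,g_3)$, where $g_2,g_3$ are the invariants of that quartic. The function $\wp$ is jointly meromorphic in $(t,g_2,g_3)\in\C^3$, because the Weierstrass sigma function is jointly entire. Thus $\mathsf x$ is meromorphic on $\C^4$, and it is holomorphic near $t=0$. Now
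\begin{equation}\label{Eqn:FB}
F=\mathsf x(-\Lambda;V,\rho,L)
\end{equation}
is the value of $V$ at the point of the trajectory where $\Lambda=0$, so $\tilde YF=0$. On $\Lambda=0$ we have $ZF=2\mu L\rho=-2\mu^2LK\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:E}]
In types A, B and C, the metric $h$ has constant curvature $\Delta$. Its Killing fields act locally transitively on the non-zero levels of $L$, which have dimension $2n-3$. This gives (1), as in \cite[Theorem 1.1]{GGK}. For (2), take a linear coordinate of the ambient space of the model quadric, or an affine coordinate if $\Delta=0$. For (3), take the Euler field in affine coordinates. So Theorem \ref{Thm:Ex} applies.

In type D, $g$ is flat and $ds$ is parallel and null. There are coordinates $(s,v,y^1,\dots,y^{n-2})$ with $\Ham=2p_sp_v+\sum\epsilon_ip_i^2+V(s)$ and $\epsilon_i=\pm1$. The $2n-1$ functions
\[
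p_v,\qquad p_i,\qquad y^ip_v-\epsilon_isp_i,\qquad \Ham,\qquad 2p_v(vp_v-sp_s)-\int sV'(s)\,ds
\]
are conserved. Where $p_v\ne0$, their Jacobian with respect to $(p_v,p_i,y^i,p_s,v)$ is triangular and invertible.
\end{proof}

\section{Uniqueness}\label{Sec:Uni}

There is nothing to prove in type D, so we work in the setting of Section \ref{Sec:Ein}. Throughout this section $\Ham$ is maximally superintegrable in one of the four classes.

\subsection{Reduction to a Surface}
The first lemma removes the curvature of $h$ from the problem.

\begin{lemma}\label{Lem:Red}
There is a function $F(\chi,\rho,\theta,\ell)$ of the same class, with positions $|\chi-\chi_0|<\epsilon$, $|\theta|<\epsilon$ and momenta $\rho,\ell$, such that
\begin{equation}\label{Eqn:Y0}
Y_0F=0,\qquad F_\theta\not\equiv0,\qquad\text{where}\quad
Y_0=\rho\,\partial_\chi-\tfrac12(V_\chi+\ell^2u_\chi)\,\partial_\rho+\ell\,\partial_\theta .
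\end{equation}
In the quadratic class, $u$ may have to be replaced by $-u$.
\end{lemma}
\begin{proof}
The fields $Y$ and $Z$ are generically independent, so they cannot both annihilate $2n-1$ independent functions. Hence some constant of motion $\hat F$ has $Z\hat F\not\equiv0$. Choose a point where $\hat F$ is regular, $Z\hat F\ne0$ and $L\ne0$. Scale its component in the complexified $T^*N$ to a covector $\eta$ with $L(\eta)=1$, and let $\eta(\theta)$ be the integral curve of $Z$ through $\eta$. By homogeneity, the map $(\theta,\ell)\mapsto\ell\eta(\theta)$ sends $\ell\partial_\theta$ to $Z$ and pulls $L$ back to $\ell^2$. Take $F=\hat F(\chi,\rho,\ell\eta(\theta))$. In the quadratic class we keep $\eta$ real, with $L(\eta)=\pm1$.
\end{proof}

\begin{proposition}\label{Prp:Quad}
In the quadratic class, $V$ satisfies the condition in Table \ref{Tab}.
\end{proposition}
\begin{proof}
The even and odd parts of $F$ in the momenta are separately conserved, and the odd part can be squared. So we may assume $F=f_2\rho^2+f_1\rho\ell+f_0\ell^2+w$. Writing primes for $\partial_\chi$, the equation $Y_0F=0$ becomes
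\begin{gather*}
f_2'=0,\qquad \partial_\theta f_2=-f_1',\qquad f_0'=u'f_2-\partial_\theta f_1,\\
\partial_\theta f_0=\tfrac12u'f_1,\qquad w'=V'f_2,\qquad \partial_\theta w=\tfrac12V'f_1 .
\end{gather*}
Thus $f_1$ is affine in $\chi$, and $f_1\not\equiv0$ because $F_\theta\not\equiv0$. The compatibility conditions for $w$ and $f_0$ are
\[
V''f_1+3V'f_1'=0,\qquad u''f_1+3u'f_1'=-2\partial_\theta^2f_1 .
\]
The first says that $f_1^3V'$ is independent of $\chi$. Since $V'\ne0$, either $V=a\chi+b$, or $V=a(\chi-c)^{-2}+b$ and $f_1=k(\theta)(\chi-c)$. In the latter case the second condition is a polynomial identity in $\chi$, and at $\chi=c$ it gives $u'(c)=0$. By \eqref{Eqn:u}, this forces $c=0$ in type A and is impossible in type B.
\end{proof}

\subsection{Continuation of the Potential}
From now on $F$ is meromorphic and $L=\ell^2$. The zero and polar divisors of the conserved functions $F$ and $F_\theta$ are invariant under $Y_0$, while the hypersurface $\chi=\chi_0$ is not. So
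\[
\phi(\rho,\theta,\ell)=F(\chi_0,\rho,\theta,\ell)
\]
is a well defined meromorphic function with $\phi_\theta\not\equiv0$.

Near $(\chi_0,0,0,0)$, the functions $W+\rho^2$, $\ell$, $\theta-\ell\Theta$ and $\rho$ are coordinates. The field $Y_0$ annihilates the first three, and $Y_0\rho\ne0$. Hence $F$ depends on the first three only. As $\Theta$ is odd in $\rho$, we obtain the reflection identity
\begin{equation}\label{Eqn:Refl}
\phi(\rho,\theta+T,\ell)=\phi(-\rho,\theta,\ell),\qquad T(\rho,\ell)=2\ell\,\Theta(\chi_0,\rho,\ell^2),
\end{equation}
near the origin.

Use $x=V$ as a coordinate, so that $\chi$ and $u$ are germs at $x=0$. Put
\[
G_k(x)=\int_0^x(u-u_0)^k\,d\chi .
\]
By \eqref{Eqn:u}, each $G_k$ is a polynomial in $\chi$.

\begin{lemma}\label{Lem:Gk}
For all $k\ge0$ we have $d^kG_k/dx^k\in\cA$. In particular $\chi\in\cA$. If $F$ is rational, then $\chi\in\cA_0$.
\end{lemma}
\begin{proof}
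Write $\Theta(\chi_0,\rho,L)=\sum_k\Theta_k(\rho)L^k$. Expand $\phi=\sum_j\phi_j(\rho,\theta)\ell^j$ in a Laurent series along $\ell=0$. The $\phi_j$ are meromorphic on $\C\times\{|\theta|<\epsilon\}$, and near a generic $(\rho,\theta)$ the series converges for small $\ell\ne0$. Let $j_0$ be the least index with $\partial_\theta\phi_{j_0}\not\equiv0$. The coefficient of $\ell^{j_0+2k+1}$ in \eqref{Eqn:Refl} gives
\[
2\Theta_k\,\partial_\theta\phi_{j_0}+R_k=\phi_{j_0+2k+1}(-\rho,\theta),
\]
where $R_k$ is a polynomial in $\Theta_0,\dots,\Theta_{k-1}$, the $\phi_j$ and their $\theta$-derivatives. Evaluating at a generic $\theta$, we find by induction that every $\Theta_k$ extends meromorphically to $\C$. It is rational if $F$ is.

Lagrange inversion of $w=x+L(u-u_0)$ gives
\[
\mathsf X_w(w,L)=\sum_{k\ge0}\frac{(-L)^k}{k!}\,G_k^{(k+1)}(w).
\]
By \eqref{Eqn:Theta}, $\Theta_k$ is thus a non-zero multiple of $\Ab(G_k^{(k)})(0,\cdot)$. Apply Lemma \ref{Lem:Abel}(1).
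\end{proof}

This proves row C. For the rest of the section the type is A or B.

\begin{lemma}\label{Lem:Struct}
Either $\chi$ is an entire function of $V$, or the type is A and $\chi$ is an odd polynomial in $(\omega-V)^{-1/2}$ for some $\omega\ne0$.
\end{lemma}
\begin{proof}
Suppose that $\chi(x)$ has finite radius of convergence $r$. A representation \eqref{Eqn:A} with $R>r$ then involves some $\omega$ with $|\omega|=r$, and none with $|\omega|<r$. Put $t=(\omega-x)^{1/2}$. Near $\omega$ we have $\chi=\chi_++\chi_-$, where $\chi_+$ is holomorphic in $t^2$ and $\chi_-$ is a non-zero odd polynomial in $1/t$.

Each $G_k^{(k)}$ is holomorphic in $|x|<r$ and lies in $\cA$. So near $\omega$ it too is a holomorphic function of $t^2$ plus an odd polynomial in $1/t$. Integrating $k$ times in $x$ shows that the even part of $G_k$, as a function of $t$, has no pole at $t=0$.

In type B, $\chi^2$ is a linear combination of $1,G_0,G_1$. It has a pole of even order, which is a contradiction. In type A, $\chi^{2k+1}$ is a linear combination of $1,G_0,\dots,G_k$. If $\chi_+\not\equiv0$, the even part of $\chi^{2k+1}$ has the same leading term as $(2k+1)\chi_+\chi_-^{2k}$, and this has a pole for large $k$. Hence $\chi=\chi_-$.
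\end{proof}

In both cases there is a coordinate $z$, vanishing at $\chi_0$, in which $V$ and $\chi$ are entire. We take $z=V$ in the first case, and define $z$ by $\omega-V=\omega e^{-2z}$ in the second. We now regard $F$ as a function of $(z,\rho,\theta,\ell)$.

\subsection{Continuation of the Constant of Motion}

\begin{lemma}\label{Lem:Glob}
$F$ extends meromorphically to $\C^4$. If $F$ is entire in the momenta, then the extension is holomorphic.
\end{lemma}
\begin{proof}
We first extend $\phi$ to $\C^3$. Suppose that $\phi$ is meromorphic for $|\theta|<R$ and all $(\rho,\ell)$, where $\epsilon\le R<\infty$. Let $B_0$ be a ball about the origin on which $T$ is holomorphic and $|T|<\epsilon$. As $T$ is non-constant, $T(B_0)$ is a neighbourhood of $0$. By \eqref{Eqn:Refl} and the identity theorem,
\[
\phi(\rho,\theta,\ell)=\phi(-\rho,\theta-T,\ell)
\]
on the connected set where $(\rho,\ell)\in B_0$, $|\theta|<R$ and $|\theta-T|<R$.

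Let $c\in T(B_0)$ and $R'<R$, and choose a ball $B\subset B_0$ on which $|T-c|<R-R'$. The right hand side is meromorphic for $|\theta-c|<R'$ and $(\rho,\ell)\in B$. The left hand side is meromorphic for $\theta$ near $c$ and all $(\rho,\ell)$. By Lemma \ref{Lem:Hartogs}, letting $R'\to R$, the function $\phi$ extends to $|\theta-c|<R$ and all $(\rho,\ell)$. These discs all contain $0$ and have convex intersections, so the extensions agree. They cover a disc about $0$ of radius greater than $R$. Thus no finite $R$ is maximal, and $\phi$ extends to $\C^3$.

Now fix any $R$. Choose a ball $B$ about a point $(\rho_1,0)$, with $\rho_1$ large, so that $|\rho|^2>2|W(z)|$ for $|z|\le R$ and $(\rho,\ell)\in B$. Following the trajectories of $Y_0$ to $z=0$ gives, for small $z,\theta$ and $(\rho,\ell)\in B$,
\[
F(z,\rho,\theta,\ell)=\phi\Big(\sqrt{\rho^2+W(z)},\ \theta-\ell\int_0^z\frac{d\chi(z')}{\sqrt{\rho^2+W(z)-W(z')}},\ \ell\Big).
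\]
The right hand side is meromorphic for $|z|<R$, $|\theta|<R$ and $(\rho,\ell)\in B$. Lemma \ref{Lem:Hartogs} extends $F$ to this polydisc times $\C^2$, and $R$ was arbitrary. Every step preserves holomorphy.
\end{proof}

For $c\in\C^3$ put $\psi=c_0+c_1V+c_2u$. A \emph{cycle} is a closed curve $\gamma$ in the $z$-plane that avoids the zeros of $\psi$, together with a continuous branch of $\sqrt\psi$ that closes up along $\gamma$. Its \emph{period}
\[
\Pi_\gamma=\oint_\gamma\frac{d\chi}{\sqrt\psi}
\]
is a holomorphic germ in $c$.

\begin{lemma}\label{Lem:Per}
For $\psi=\rho^2-W$ with $\rho\ne0$, every cycle satisfies
\begin{equation}\label{Eqn:Per}
\phi(\rho,\theta+\ell\,\Pi_\gamma,\ell)=\phi(\rho,\theta,\ell).
\end{equation}
Consequently, any three periods are linearly dependent as germs in $c$.
\end{lemma}
\begin{proof}
Join $\gamma$ to $z=0$ by a path avoiding the zeros of $\psi$. Changing the sign of the root if necessary, assume $\sqrt{\psi(0)}=\rho$. For small $z$,
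\[
F\Big(z,\sqrt{\psi(z)},\ \theta+\ell\int_0^z\frac{d\chi}{\sqrt\psi},\ \ell\Big)=\phi(\rho,\theta,\ell).
\]
By Lemma \ref{Lem:Glob} this identity continues around the loop, which gives \eqref{Eqn:Per}.

For generic $(\rho,\ell)$, the function $\phi(\rho,\cdot,\ell)$ is non-constant and meromorphic on $\C$, so its period group has rank at most two. Three given periods $\Pi_\gamma$ therefore satisfy a non-trivial integer relation at each generic $(\rho,\ell)$. There are only countably many such relations, so by Baire's theorem one holds identically. Finally, periods are homogeneous in $c$, and the multiples of the functions $\rho^2-W$ fill a dense open set of coefficients $c$.
\end{proof}

\subsection{Counting Periods}
Put $\beta=\frac12$ in type A and $\beta=1$ in type B. By \eqref{Eqn:u}, we may replace $u$ by $\chi^{1/\beta}$ in the definition of $\psi$. For fixed $\beta$, say that a pair $(\chi,V)$ of entire functions has \emph{property} (P) if any three of its periods are linearly dependent.

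Property (P) is preserved by scaling $\chi$, by affine changes of $V$, and by substituting an entire function for $z$. It also passes to locally uniform limits. Indeed, three cycles of the limit are cycles of all late terms of the sequence, for $c$ in a fixed ball. The periods converge uniformly on that ball, and a subsequence of the normalised linear relations converges.

\begin{lemma}\label{Lem:Model}
The pair $\chi=e^{\beta\zeta}$, $V=V(\zeta)$ fails to have property \textup{(P)} in each of these cases, where $d$ is an integer:
\begin{enumerate}
\item $\beta=1$ and $V=e^{\zeta/d}$, with $d\ge5$;
\item $\beta=\frac12$ and $V=e^{\zeta/(2d)}$, with $d\ge2$;
\item $\beta=\frac12$ and $V=e^{-\zeta/d}$, with $d\ge3$;
\item $\beta\in\{\frac12,1\}$ and $V=\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma_0$ be a thin loop around the segment $[0,2\pi i]$, and let $\gamma_j=\gamma_0+2\pi ij$. We show that
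\[
\Pi_j(E,\varepsilon)=\oint_{\gamma_j}\frac{e^{\beta\zeta}\,d\zeta}{\sqrt{E+\varepsilon V-e^\zeta}},\qquad j=0,1,2,
\]
are linearly independent near $(E,\varepsilon)=(1,0)$. A translation of $\zeta$ gives
\begin{equation}\label{Eqn:C}
\oint_{\gamma_0}\frac{e^{\alpha\zeta}\,d\zeta}{\sqrt{E-e^\zeta}}=E^{\alpha-1/2}C(\alpha),
\end{equation}
with $C$ entire. For $\operatorname{Re}\alpha>0$, deform the segment to the two horizontal rays running left from its ends. Up to a non-zero constant factor this gives
\[
C(\alpha)=(e^{2\pi i\alpha}-1)\,\mathrm B(\alpha,\tfrac12)
=\frac{2\pi^{3/2}i\,e^{\pi i\alpha}}{\Gamma(1-\alpha)\,\Gamma(\alpha+\frac12)} .
\]
So $C(\alpha)\ne0$ when $2\alpha\notin\mathbb Z$, $C(\frac12)\ne0$, and $C$ has a simple zero at $1$.

Let $V=e^{\lambda\zeta}$. Expanding in $\varepsilon$ and using the $E$-derivatives of \eqref{Eqn:C}, we get
\[
\Pi_j(1,\varepsilon)=\pm\sum_{k\ge0}t_k\,e^{2\pi ijk\lambda}\varepsilon^k,\qquad
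t_k=\binom{\beta+k\lambda-\frac12}{k}C(\beta+k\lambda).
\]
Here $t_k\ne0$ if $2k\lambda\notin\mathbb Z$, and $t_0\ne0$ if $\beta=\frac12$. By the Vandermonde determinant, it suffices to find three indices $k$ with $t_k\ne0$ and distinct values of $e^{2\pi ik\lambda}$. Take $k=1,2,d-1$ in case (1), $k=0,1,2d-1$ in case (2), and $k=0,1,d-1$ in case (3).

Let $V=\zeta$. Then $\Pi_j(E,\varepsilon)=\Pi_0(E+2\pi ij\varepsilon,\varepsilon)$ for a suitable choice of signs. For both values of $\beta$, the function $(\alpha-\frac12)C(\alpha)$ has a simple zero at $\alpha=\beta$. Applying $\partial_\alpha\partial_E$ to \eqref{Eqn:C} therefore gives
\[
\Pi_0(E,\varepsilon)=C(\beta)+C_1\,\varepsilon E^{\beta-3/2}+O(\varepsilon^2),\qquad C_1\ne0 .
\]
So $\Pi_0$ has order at most one in $\varepsilon$. The differences $\Pi_1-\Pi_0$ and $\Pi_2-2\Pi_1+\Pi_0$ have orders exactly two and three. The three functions are independent.
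\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:U}]
Proposition \ref{Prp:Quad} gives the quadratic column, and Lemma \ref{Lem:Gk} gives the rest of row C. In types A and B, the pair $(\chi,V)$ has property (P) by Lemma \ref{Lem:Per}. We go through the possibilities of Lemma \ref{Lem:Struct}.

Suppose that $\chi$ is a transcendental entire function of $z=V$. Apply \eqref{Eqn:WV} to $\chi$ and substitute $z=z_ke^{\beta\zeta/\nu_k}$. Then
\[
\frac{\chi}{\chi(z_k)}\to e^{\beta\zeta},\qquad \frac{\nu_k(V-z_k)}{\beta z_k}\to\zeta,
\]
which contradicts Lemma \ref{Lem:Model}(4).

Suppose that $\chi$ is a polynomial of degree $d$ in $z=V$. Substitute $z=Re^{\beta\zeta/d}$, rescale, and let $R\to\infty$. The limit is $(e^{\beta\zeta},e^{\beta\zeta/d})$. By Lemma \ref{Lem:Model}(1) and (2), $d\le4$ in type B and $d=1$ in type A. In the latter case $V=a\chi+b$.

Suppose that the type is A and $\chi$ is an odd polynomial of degree $d$ in $e^z$, where $\omega-V=\omega e^{-2z}$. The substitution $z=\log R+\zeta/(2d)$ leads to the limit $(e^{\zeta/2},e^{-\zeta/d})$. By Lemma \ref{Lem:Model}(3), $d=1$, so $V=a\chi^{-2}+b$.

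The coefficients are real in each case, since $V$ and $\chi$ are real on an interval. This proves row A and the last entry of row B.

It remains to treat entire and rational $F$ in type B, where $u=P(V)$ and $d=\deg P\le4$. Take $\psi=\rho^2-V-\ell^2(P(V)-u_0)$. Since $d\psi/\sqrt\psi$ is exact and $du=2\mu\,d\chi$,
\begin{equation}\label{Eqn:PerB}
\ell\,\Pi_\gamma=-\frac1{2\mu\ell}\oint_\gamma\frac{dV}{\sqrt\psi} .
\end{equation}
If $d$ is $3$ or $4$, then for generic $(\rho,\ell)$ these are the periods of an elliptic integral of the first kind, and they generate a lattice. By \eqref{Eqn:Per}, $\phi(\rho,\cdot,\ell)$ is a non-constant elliptic function, so it has poles. By Lemma \ref{Lem:Glob}, an entire $F$ therefore requires $d\le2$.

Finally, suppose that $F$ is rational and $2\le d\le4$. Fix a generic $t$ and put $\rho=t\ell$. Then $\psi/\ell^2$ tends to $t^2+u_0-P(V)$ as $\ell\to\infty$. This polynomial has simple roots, so it has a cycle on which $dV/\sqrt{t^2+u_0-P(V)}$ has non-zero integral. By \eqref{Eqn:PerB}, $\ell\Pi_\gamma=C_2\ell^{-2}+O(\ell^{-4})$ with $C_2\ne0$. Expand the rational function $\phi(t\ell,\theta,\ell)=\sum_j\varphi_j(\theta)\ell^{-j}$ at $\ell=\infty$, and let $\varphi_k$ be its first non-constant coefficient. The coefficient of $\ell^{-k-2}$ in \eqref{Eqn:Per} gives $C_2\varphi_k'=0$, a contradiction. So a rational $F$ requires $d=1$.
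\end{proof}

\section{Calculations}\label{Sec:Calc}

\subsection{Flat Model}
Two flat scales related by an inversion form a pair of type A, with $s$ proportional to $r^2$. Thus $ar^2+b$ and $a/r+b$ are the only analytic central potentials on $\mathbb R^n$ that are maximally superintegrable, even locally and with meromorphic constants.

On the half space $q_1>0$, let $\sigma$ be the hyperbolic scale and $\tau$ the Euclidean scale. Then $s=1/q_1$ and $Q=s^2$, so the type is B. The condition of Table \ref{Tab} is that $q_1^2$ is a polynomial of degree $d$ in $V$. This gives the statement about \eqref{Eqn:Hyp}. Here $\rho=-q_1p_1$, $\Lambda=-q\cdot p$ and $L=\ell^2=p_2^2+\dots+p_n^2$. For $\Ham=q_1^2|p|^2+q_1$, the constant \eqref{Eqn:FB} is given by
\[
1+2\ell^2F=(1+2\ell^2q_1)\cos(2\ell\,q\cdot p)+2\ell\,q_1p_1\sin(2\ell\,q\cdot p).
\]
The right hand side is even in $\ell$, and so is entire in $p$.

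Exchanging the two scales gives type C, with $\Ham=|p|^2+V(q_1)$. The power $V=q_1^\nu$ has $S\in\cA$ exactly when $\nu=1/k$ or $\nu=-2/(2k-1)$ for a positive integer $k$. These are the exponents found in \cite{Tho,GKNN,GT}, and Theorem \ref{Thm:U} shows that there are no others. For $V=\log q_1$ we have $S\in\cA\setminus\cA_0$, and \eqref{Eqn:FC} gives the entire constant
\[
F=q_2+2q_1p_2\int_0^{p_1}e^{p_1^2-t^2}\,dt .
\]

\subsection{Curved Examples}
Every potential in rows A, B and C also occurs on a manifold that is not conformally flat. We use the fact \cite{Bri} that $g=Q^{-1}ds^2+Qh$ is Einstein when $\operatorname{Ric}(h)=(n-2)\Delta h$. Then $s$ satisfies \eqref{Eqn:s}, so $s\sigma$ is a second almost Einstein scale. By Lemma \ref{Lem:Warp}, $g$ is not conformally flat unless $h$ has constant curvature.

Let $h=2\,dy\,dv+h_{ij}(y)\,dx^idx^j$ be a Ricci-flat, non-flat analytic plane wave of dimension $n-1\ge4$. Then $Z^2y=0$, and $K=2vp_v+x^ip_i$ satisfies $ZK=L$. The functions
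\[
p_v,\qquad p_i,\qquad x^ip_v-p_j\int h^{ij}\,dy,\qquad L,\qquad p_vK-yL
\]
are $2n-3$ independent constants of motion for $L$. So Theorem \ref{Thm:Ex} applies with $Q=1$ (type C) and with $Q=s^2$ (type B).

Now let $g'$ be the type B metric just obtained, with scale ratio $s'$. Its geodesic flow is second-order maximally superintegrable, by \eqref{Eqn:Kep} with $a=0$. It also satisfies $\nabla^2s'=s'g'$. Hence Theorem \ref{Thm:Ex} applies again with $h=g'$, $y=s'$ and $Q=s^2+1$, for which $\Delta=-1$. This gives conformally curved Kepler and oscillator systems with $2n-1$ quadratic constants of motion in every dimension $n\ge6$.

\end{document}
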